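\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global dynamics of the unstirred chemostat with unequal diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one microbial species growing on one nutrient in the unstirred chemostat. For equal diffusion rates the positive steady state is known to be globally stable, and we decide whether this remains true for unequal rates. If the nutrient diffuses faster than the organism, it does, in every dimension and for every increasing uptake function. If the nutrient diffuses slowly enough, it can fail even in the classical one-dimensional reactor with Monod kinetics, where we find an unstable steady state and time-periodic solutions.
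\end{abstract}

{\bf Keywords}: unstirred chemostat, unequal diffusion, global convergence, Hopf bifurcation

\vskip3mm
{\bf MSC (2020)}: Primary: 35K57, 35B40; Secondary: 35B32, 92D25.

\section{Introduction}

This paper is concerned with the unstirred chemostat model
\begin{equation}\label{original}
\begin{cases}
S_t=d_0\Delta S-f(S)u &\textrm{in }\Omega\times(0,\infty),\\
u_t=d_1\Delta u+f(S)u &\textrm{in }\Omega\times(0,\infty),\\
\partial_\nu S+\gamma(x)S=S^0(x),\quad \partial_\nu u+\gamma(x)u=0 &\textrm{on }\partial\Omega\times(0,\infty),\\
S(x,0)=S_0(x),\quad u(x,0)=u_0(x) &\textrm{in }\Omega,
\end{cases}
\end{equation}
where $d_0,d_1>0$, $\Omega\subset\mathbb R^n$, $n\ge1$, and $\nu$ is the outer normal. Here $S$ is the concentration of a nutrient fed through the boundary, and $u$ is the biomass of a microorganism that consumes it.

The model, together with its version for competing species, goes back to So and Waltman \cite{SoW} and Hsu and Waltman \cite{HW}. Their setting, which we call the {\it classical reactor}, has $\Omega=(0,1)$ and
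\begin{equation}\label{classical}
\begin{gathered}
f(S)=\frac{mS}{a+S},\qquad S_x(0,t)=-S^0,\qquad u_x(0,t)=0,\\
S_x(1,t)+\gamma S(1,t)=u_x(1,t)+\gamma u(1,t)=0,
\end{gathered}
\end{equation}
with positive constants $m,a,S^0,\gamma$.

Most of the theory assumes that all diffusion rates are equal. Then $S+u$ solves a heat equation, and (\ref{original}) reduces asymptotically to a logistic equation. Its positive steady state, when there is one, attracts all positive solutions \cite{HW,SW}. The analysis of competition starts from this fact; see \cite{HW,HSW,NW,NLW}. Equality of the rates is only a mathematical convenience, since dissolved nutrients usually diffuse faster than cells. Without it, the conservation law is lost, and the system is of predator--prey type and has no comparison principle. Removing the assumption is a problem left open in the monograph of Smith and Waltman \cite{SW}, and its basic case is the following.

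\begin{question}
When $d_0\ne d_1$, does the positive steady state of (\ref{original}) attract all positive solutions?
\end{question}

Dissipativity, persistence and existence of steady states were established for a more general model by Dung and Smith \cite{DS}. Perturbation arguments cover nearly equal diffusion rates \cite{HSW,DSW}, and related models have been treated when all diffusion rates are large \cite{CML}. For the closely related flow reactor, simulations by Ballyk, Le, Jones and Smith \cite{BLJS} suggested a positive answer. To our knowledge, there has been neither a counterexample nor a convergence theorem for general saturating kinetics outside such perturbative regimes.

Let $\mathbb X=C(\bar\Omega)$ and $\mathbb X_+=\{u\in\mathbb X\ |\ u\ge0\}$. Our standing hypotheses are as follows.
\begin{itemize}
\item[\textbf{(A0)}] $\Omega$ is bounded, connected and smooth. The functions $\gamma$ and $S^0$ are smooth and nonnegative on $\partial\Omega$, and neither vanishes identically.
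\item[\textbf{(A1)}] $f\in C^2([0,\infty))$, $f(0)=0$ and $f'>0$.
\end{itemize}
Let $z>0$ be the harmonic function with $\partial_\nu z+\gamma z=S^0$. Let $\Lambda$ be the largest eigenvalue of $d_1\Delta+f(z)$ under the boundary condition $\partial_\nu+\gamma=0$. As recalled in Lemma \ref{lm-single}, the nonnegative steady states of (\ref{original}) are
\begin{itemize}
\item the {\it washout state} $(z,0)$;
\item if and only if $\Lambda>0$, exactly one {\it positive steady state} $(S^*,u^*)$.
\end{itemize}

Our first result answers Question A positively whenever the nutrient is the faster diffuser.

\begin{thm}\label{thm-stable}
Assume \textbf{(A0)}, \textbf{(A1)} and $d_0>d_1$. Let $S_0,u_0\in\mathbb X_+$ with $u_0\not\equiv0$.
\begin{itemize}
\item[(i)] If $\Lambda\le0$, then $(S,u)\to(z,0)$ in $\mathbb X\times\mathbb X$ as $t\to\infty$.
\item[(ii)] If $\Lambda>0$, then $(S^*,u^*)$ is linearly stable, and $(S,u)\to(S^*,u^*)$ exponentially in $\mathbb X\times\mathbb X$.
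\end{itemize}
\end{thm}

Our second result shows that the answer is negative in general, already in the original setting.

\begin{thm}\label{thm-periodic}
Consider the classical reactor (\ref{classical}) with any $S^0,d_1>0$. Let $\gamma$ be sufficiently large and $a=S^0/(1001\gamma)$. Then there exist $0<m_1<m_2$, with $\Lambda>0$ for $m\ge m_1$, such that the following hold for every sufficiently small $d_0$.
\begin{itemize}
\item[(i)] For $m=m_2$, the unique positive steady state is linearly unstable.
\item[(ii)] For some $m\in(m_1,m_2)$, the system (\ref{original}) has a positive time-periodic solution that is not a steady state.
\end{itemize}
\end{thm}

In taking one diffusion rate small, we follow the work of Bai and Li \cite{BaiLi} on competition models with nonlocal dispersal. They observed that when one diffusion rate is small, the slowly diffusing component can be eliminated point by point. This leaves a scalar limiting equation, and the full problem is recovered by estimating the neglected dispersal term. We apply a similar reduction to the spectrum of (\ref{original}) as $d_0\to0^+$. In \cite{BaiLi} the limiting equation is strictly monotone, and the correction is harmless. Here it has an undamped oscillation, so the correction determines stability. We compute the correction and show that it takes both signs.

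As in the uniqueness proof of \cite{BaiLi}, we also compare two solutions through difference quotients and use the positive steady state as a principal eigenfunction. For $d_0>d_1$ this leads to the Lyapunov functional
\[
\int_\Omega(S+u-S^*-u^*)^2\,dx+\Big(\frac{d_0}{d_1}-1\Big)\int_\Omega(S-S^*)^2\,dx ,
\]
which gives Theorem \ref{thm-stable}. Using only the sign of a difference quotient is the standard device of absolute stability theory \cite[Chapter 7]{Khalil}. The two combinations $S+u$ and $d_0S+d_1u$ that appear in the proof are familiar from mass-conserving systems \cite{MO}. Time-periodic solutions of a different model of that kind, the diffusive SIS model, were recently obtained in \cite{LSZZ}.

Theorem \ref{thm-stable} uses the common boundary coefficient $\gamma$ and the absence of a death term. It therefore does not cover the full generality of \cite{DS} or the flow reactor of \cite{BLJS}. We also do not determine the smallest ratio $d_1/d_0$ at which oscillations can occur, or the stability of the periodic solutions.

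Section 2 collects facts about the steady state, its linearization and Hopf bifurcation. Section 3 treats the limit $d_0\to0^+$. Both theorems are proved in Section 4.

\section{Preliminary}

\subsection{Properties of the single equation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the complex space $L^2(\Omega)$. Let $A$ be the operator $-\Delta$ with the boundary condition $\partial_\nu+\gamma=0$. It is self-adjoint and positive definite, and its form is
\[
\fa(\phi,\psi)=\int_\Omega\nabla\phi\cdot\nabla\bar\psi+\int_{\partial\Omega}\gamma\phi\bar\psi,\qquad \phi,\psi\in H^1(\Omega).
\]
We abbreviate $\fa(\phi,\phi)$ to $\fa(\phi)$, and likewise for other forms. Set
\[
\tau=\frac{d_1}{d_0},\qquad F=\frac f{d_1},\qquad w=z-S,\qquad v=\tau u,
\]
and take $d_1t$ as the new time. Then (\ref{original}) becomes
\begin{equation}\label{scaled}
\tau w_t+Aw=F(z-w)v,\qquad v_t+Av=F(z-w)v .
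\end{equation}
At a steady state $A(w-v)=0$. Hence $w=v=\theta$, where
\begin{equation}\label{single}
A\theta=F(z-\theta)\theta,\qquad 0\le\theta\le z .
\end{equation}
This equation does not involve $d_0$.

\begin{lem}\label{lm-single}
The problem (\ref{single}) has a nonzero solution if and only if $\Lambda>0$. This solution is unique, and $0<\theta<z$ on $\bar\Omega$.
\end{lem}

This is the standard result for logistic equations \cite{CC,HW}. Indeed, $F(z-\theta)$ is strictly decreasing in $\theta$, and $z$ is an upper solution. When $\Lambda>0$, small multiples of the principal eigenfunction are lower solutions. The strict inequalities follow from the maximum principle applied to $\theta$ and $z-\theta$.

From now on $\theta$ denotes the positive solution if $\Lambda>0$, and $\theta=0$ if $\Lambda\le0$. Put
\[
p=F(z-\theta),\qquad q=F'(z-\theta)\theta,\qquad E=A-p,\qquad B=A+q,
\]
and let $\fe$ be the form of $E$. If $\Lambda>0$, then $\theta$ is a positive solution of $E\theta=0$. So $0$ is the lowest eigenvalue of $E$, and it is simple. If $\Lambda\le0$, the lowest eigenvalue is $-\Lambda/d_1\ge0$. In both cases
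\begin{equation}\label{forms}
0\le\fe(\phi)\le\fa(\phi)\qquad\textrm{for all }\phi\in H^1(\Omega).
\end{equation}

In the classical reactor $\Lambda$ increases strictly with $m$ and vanishes at a single value $m^*>0$. For $m>m^*$ the linearization $E+q$ of (\ref{single}) is positive definite. By the implicit function theorem and uniqueness, $\theta$ is real analytic in $m$. Moreover $\theta\to0$ uniformly as $m\downarrow m^*$, because every limit point solves (\ref{single}) with $\Lambda=0$.

\subsection{Properties of the eigenvalue problem}

Let $\Lambda>0$. The linearization of (\ref{scaled}) at $(\theta,\theta)$ has compact resolvent, and its eigenvalue problem is
\begin{equation}\label{eigen}
(\tau\lambda+B)\eta=p\phi,\qquad (\lambda+E)\phi+q\eta=0 .
\end{equation}

\begin{lem}\label{lm-imaginary}
Zero is not an eigenvalue of (\ref{eigen}). If $i\beta$ is an eigenvalue with $\beta$ real, then $\tau\beta^2\le\|p\|_\infty\|q\|_\infty$.
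\end{lem}

\begin{proof}
If $\lambda=0$, then $A\eta=p\phi-q\eta=A\phi$. Hence $\eta=\phi$ and $(E+q)\phi=0$, which forces $\phi=0$.

Let $\lambda=i\beta\ne0$. Since $B$ is self-adjoint, $\tau|\beta|\,\|\eta\|\le\|p\|_\infty\|\phi\|$, and in particular $\phi\ne0$. Pairing the second equation with $\phi$ and taking imaginary parts gives $|\beta|\,\|\phi\|\le\|q\|_\infty\|\eta\|$. The two inequalities give the bound.
\end{proof}

\subsection{A criterion for periodic solutions}

We use the Hopf bifurcation theorem of Crandall and Rabinowitz \cite{CR}. Consider a semilinear parabolic equation $X_t=\mathcal L_\kappa X+\mathcal N(X)$, where $\mathcal L_\kappa$ is sectorial with compact resolvent and depends smoothly on $\kappa$, and $\mathcal N$ is smooth and of second order at $0$. Suppose that $i\beta$, $\beta>0$, is an algebraically simple eigenvalue of $\mathcal L_0$, and that its real part has nonzero $\kappa$-derivative. Suppose also that $ik\beta$ is not an eigenvalue for $k=0,2,3,\dots$. Then for small $s$ there is a periodic solution $sX(s)$ at a parameter value $\kappa(s)$. The function $X(s)$, its period and $\kappa(s)$ are continuous in $s$. Furthermore $\kappa(0)=0$, and $X(0)$ is a nonzero $2\pi/\beta$-periodic solution of the linear equation.

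These objects are produced by the implicit function theorem, so they depend continuously on any additional smooth parameter. This gives the following well-known variant, which needs no transversality.

\begin{lem}\label{lm-hopf}
Consider the classical reactor with $\tau$ fixed and $m^*<m_1<m_2$. Suppose that for $m\in[m_1,m_2]$ the problem (\ref{eigen}) has an algebraically simple eigenvalue $\lambda(m)$, real analytic in $m$, with $\Im\lambda(m)>0$ and
\[
\Re\lambda(m_1)<0<\Re\lambda(m_2).
\]
Suppose also that $k\lambda(m)$, $k=2,3,\dots$, is not an eigenvalue whenever $\Re\lambda(m)=0$. Then for some $m\in(m_1,m_2)$ the system (\ref{scaled}) has a nonstationary periodic solution with $w<z$ and $v>0$.
\end{lem}

\begin{proof}
By analyticity, $\Re\lambda$ changes sign at an isolated zero $m_0$. With $X=(w-\theta,v-\theta)$, write (\ref{scaled}) as $X_t=\mathcal L(m)X+\mathcal N(m,X)$ in $L^2(0,1)^2$. The map $\mathcal N$ is smooth near $0$ in $H^1(0,1)^2$. Consider the auxiliary equation
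\[
X_t=(\mathcal L(m)+\kappa)X+\mathcal N(m,X).
\]
At $m=m_0$ the eigenvalue $\lambda(m_0)+\kappa$ crosses the imaginary axis with speed one. Resonance is excluded by the hypothesis and Lemma \ref{lm-imaginary}. Thus for $(m,s)$ near $(m_0,0)$ we obtain periodic solutions $sX(m,s)$ at $\kappa=\kappa(m,s)$, and they are nonstationary for $s\ne0$.

For $s=0$ the equation for $X(m,0)$ is linear, so $\kappa(m,0)=-\Re\lambda(m)$. Fix a small $\delta>0$. For small $s\ne0$, the numbers $\kappa(m_0\pm\delta,s)$ have opposite signs, so $\kappa(m,s)=0$ for some $m$ in between. This gives a solution of (\ref{scaled}). It is uniformly close to $(\theta,\theta)$, hence $w<z$ and $v>0$.
\end{proof}

\section{Limiting problem as $d_0\to0^+$}

In this section $\Lambda>0$ and $\tau=d_1/d_0\to\infty$. When $|\tau\lambda|$ is large, the first equation of (\ref{eigen}) suggests the pointwise relation $\eta=p\phi/(\tau\lambda)$. It leads to the scalar limiting equation
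\[
E\phi+\Big(\lambda+\frac{pq}{\tau\lambda}\Big)\phi=0 .
\]
Projecting on $\theta$, one expects eigenvalues near $\pm i\omega\tau^{-1/2}$, where $\omega>0$ and
\[
\omega^2=\|\theta\|^{-2}\int_\Omega pq\theta^2 .
\]
We now justify this and find the next term.

\subsection{Elimination of the nutrient}

Let $Q$ be the orthogonal projection onto $\theta^\perp$, and let $E^{-1}$ denote the inverse of $E$ on $\theta^\perp$. With $h=pq\theta$, define
\begin{equation}\label{defD}
\cD=\fa(p\theta,q\theta)+\int_\Omega pq^2\theta^2+\langle E^{-1}Qh,Qh\rangle .
\end{equation}
This real number does not depend on $d_0$.

\begin{thm}\label{thm-limit}
Assume \textbf{(A0)}, \textbf{(A1)} and $\Lambda>0$. For all large $\tau$, the problem (\ref{eigen}) has an algebraically simple eigenvalue
\begin{equation}\label{expansion}
\lambda=\frac{i\omega}{\sqrt\tau}-\frac{\cD}{2\omega^2\|\theta\|^2}\,\frac1\tau+o\Big(\frac1\tau\Big),
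\end{equation}
and it has no eigenvalue $i\beta$ with $\beta\ge\frac32\omega/\sqrt\tau$.

In the classical reactor, let $m$ range over a compact subinterval of $(m^*,\infty)$. Then the lower bound on $\tau$ is uniform, $\sqrt\tau\,\lambda\to i\omega$ uniformly, and $\lambda$ is real analytic in $m$.
\end{thm}

\begin{proof}
Put $\eps=\tau^{-1/2}$ and $\lambda=\eps\mu$. Let $K$ be a compact subset of $\{\Im\mu>0\}$ that contains the disc $|\mu-i\omega|\le\omega/4$ and the segment
\[
\{i\beta\ |\ \omega\le\beta\le(\|p\|_\infty\|q\|_\infty)^{1/2}\}.
\]

{\it Step 1.} We reduce (\ref{eigen}) to a scalar equation. For $\mu\in K$, the operator $R=(\mu+\eps B)^{-1}$ satisfies $\|R\|\le1/\Im\mu$. The first equation of (\ref{eigen}) gives $\eta=\eps Rp\phi$, and the second becomes
\begin{equation}\label{reduced}
E\phi+\eps N\phi=0,\qquad N=\mu+qRp .
\end{equation}
The operators $N$ are uniformly bounded. So for small $\eps$, the operator $E+\eps QNQ$ is invertible on $\theta^\perp$, with inverse $G=E^{-1}+O(\eps)$.

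Write $\phi=c\theta+\psi$ with $\psi\in\theta^\perp$. The $Q$-component of (\ref{reduced}) gives $\psi=-c\eps GQN\theta$. The remaining component is $c\chi(\mu)=0$, where
\[
\chi(\mu)=\langle N\theta,\theta\rangle-\eps\langle GQN\theta,QN^*\theta\rangle .
\]
The function $\chi$ is holomorphic in $\mu$. Both eliminations are Schur complements with respect to invertible blocks that are holomorphic in $\mu$, and such reductions preserve algebraic multiplicities. Hence the eigenvalues of (\ref{eigen}) in $\eps K$ correspond, with multiplicity, to the zeros of $\chi$ in $K$.

{\it Step 2.} We expand $\chi$. For $b\ge0$ and $\mu\in K$,
\[
\big|(\mu+\eps b)^{-1}-\mu^{-1}\big|\le C\min\{1,\eps b\}.
\]
By the spectral theorem, $R\to\mu^{-1}$ and $R^*\to\bar\mu^{-1}$ strongly, uniformly for $\mu\in K$. The functions $p\theta$ and $q\theta$ lie in $H^1(\Omega)$, which is the domain of $B^{1/2}$. Since $R=\mu^{-1}-\eps\mu^{-1}BR$,
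\begin{align*}
\langle Rp\theta,q\theta\rangle
&=\frac1\mu\int_\Omega pq\theta^2-\frac\eps\mu\big\langle RB^{1/2}(p\theta),B^{1/2}(q\theta)\big\rangle\\
&=\frac1\mu\int_\Omega pq\theta^2-\frac\eps{\mu^2}\Big(\fa(p\theta,q\theta)+\int_\Omega pq^2\theta^2\Big)+o(\eps).
\end{align*}
Moreover, $QN\theta\to\mu^{-1}Qh$ and $QN^*\theta\to\bar\mu^{-1}Qh$. Therefore, uniformly on $K$,
\begin{equation}\label{chi}
\chi(\mu)=\|\theta\|^2\Big(\mu+\frac{\omega^2}\mu\Big)-\frac{\eps\cD}{\mu^2}+o(\eps).
\end{equation}

{\it Step 3.} We locate the zeros. The leading term of (\ref{chi}) vanishes in the upper half plane only at $i\omega$, where its derivative is $2\|\theta\|^2$. By Rouch\'e's theorem, $\chi$ has exactly one zero in the disc. This zero is simple and equals $i\omega+O(\eps)$. Substituting it in (\ref{chi}) gives
\[
2\|\theta\|^2(\mu-i\omega)=-\frac{\eps\cD}{\omega^2}+o(\eps),
\]
which is (\ref{expansion}). For small $\eps$, $\chi$ has no zero on the part of the segment where $\beta\ge\frac32\omega$. Imaginary eigenvalues beyond the segment are excluded by Lemma \ref{lm-imaginary}.

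Finally, let $m$ vary in a compact subinterval of $(m^*,\infty)$. Then $\omega$ stays in a compact subset of $(0,\infty)$. Also $\|p\|_\infty$, $\|q\|_\infty$, $\|E^{-1}\|$ and the $H^1$ norms of $p\theta$ and $q\theta$ are bounded. So $K$ can be chosen independently of $m$, and $\chi$ differs from its leading term by $O(\eps)$ uniformly. The zero in the disc is continuous in $m$. It gives a simple eigenvalue of an analytic family of operators, so it is analytic in $m$.
\end{proof}

\subsection{The sign of $\cD$ in the classical reactor}

Replacing $m$ by $m/d_1$, we may write $F(S)=mS/(a+S)$. In this subsection $S$ stands for $z-\theta$, and $F,F',F''$ are evaluated at $S$. We have
\begin{equation}\label{ode}
\begin{gathered}
S_{xx}=F\theta=-\theta_{xx},\qquad S_x(0)=-S^0,\qquad \theta_x(0)=0,\\
S_x(1)=-\gamma S(1),\qquad \theta_x(1)=-\gamma\theta(1).
\end{gathered}
\end{equation}
Thus $S$ is convex and decreasing, and $\theta$ is concave and decreasing.

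\begin{lem}\label{lm-positive}
For any $a,\gamma,S^0>0$, we have $\cD>0$ when $m-m^*>0$ is small.
\end{lem}

\begin{proof}
Let $\rho=m\theta/(a+S)$. Then $p\theta=S\rho=S_{xx}$ and $q\theta=(a/m)\rho^2$. The last two terms of (\ref{defD}) are nonnegative, so
\begin{align*}
\frac ma\,\cD&\ge\fa(S\rho,\rho^2)
=2\int_0^1S\rho\rho_x^2+\frac23\int_0^1S_x(\rho^3)_x+\gamma S(1)\rho(1)^3\\
&=2\int_0^1S\rho\rho_x^2-\frac23\int_0^1S\rho^4+\frac23S^0\rho(0)^3+\frac13\gamma S(1)\rho(1)^3 .
\end{align*}
Now $S\le z(0)$, $\rho\le m\theta(0)/a$ and $\rho(0)\ge m\theta(0)/(a+z(0))$. Hence the right side is at least $c\,\theta(0)^3-C\theta(0)^4$, with $c,C>0$ independent of $m$ near $m^*$. Since $\theta(0)\to0$ as $m\downarrow m^*$, the claim follows.
\end{proof}

A different integration by parts isolates a negative contribution from the outlet $x=1$.

\begin{lem}\label{lm-identity}
The first two terms of (\ref{defD}) add up to
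\begin{equation}\label{identity}
\int_0^1\Big(F'F^2\theta^3+\frac12(F')^2F\theta^4-\frac12(F')^2\theta^2\theta_xS_x\Big)dx+\frac12\Big[(F')^2\theta^3S_x\Big]_0^1 .
\end{equation}
\end{lem}

\begin{proof}
We have $p\theta=F\theta$ and $q\theta=F'\theta^2$. By (\ref{ode}),
\[
(F\theta)_{xx}=F''S_x^2\theta+F'F\theta^2+2F'S_x\theta_x-F^2\theta .
\]
Integrate $\fa(F\theta,F'\theta^2)$ by parts and use the boundary conditions for $\theta$. The sum in question becomes
\[
\int_0^1\Big(F'F^2\theta^3-2(F')^2\theta^2\theta_xS_x-F'F''S_x^2\theta^3\Big)dx+\Big[(F')^2\theta^3S_x\Big]_0^1 .
\]
Eliminating $F''$ by means of
\[
\big((F')^2\theta^3S_x\big)_x=2F'F''S_x^2\theta^3+3(F')^2\theta^2\theta_xS_x+(F')^2F\theta^4
\]
gives (\ref{identity}).
\end{proof}

\begin{lem}\label{lm-negative}
Let $a=S^0/(1001\gamma)$. If $\gamma$ is sufficiently large, then $\cD<0$ for some $m>m^*$.
\end{lem}

\begin{proof}
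Put $\sigma=10^{-3}$. The problem is invariant under multiplying $S,\theta,a,S^0$ by one positive constant, and this does not change the sign of $\cD$. So we may assume
\[
S^0=1+\sigma,\qquad a=\frac\sigma\gamma,\qquad z=(1+\sigma)\ell,\qquad\textrm{where }\ \ell(x)=1-x+\frac1\gamma .
\]

{\it Step 1.} We choose $m$. The first eigenvalue of $A$ is less than $\pi^2/4$, and the second is at least $\pi^2$. Since $z>a$, we have $F(z)>m/2$, and so $m^*<\pi^2/2$. For $m>m^*$ the lowest eigenvalue of $A-p$ is zero, whence
\[
F(S(1))=\min p<\pi^2/4 .
\]
Thus $S(1)<a$ when $m=\pi^2/2$. On the other hand, $S(1)\to z(1)>a$ as $m\downarrow m^*$. We may therefore fix $m\in(m^*,\pi^2/2)$ with $S(1)=a$. In particular $m<5$, and
\[
\theta(1)=\frac1\gamma,\qquad\theta_x(1)=-1,\qquad S_x(1)=-\sigma,\qquad \frac m2\le F<m .
\]

{\it Step 2.} We estimate the profiles. By concavity $\theta\le\ell$, so $S\ge\sigma\ell\ge\sigma\theta$. Since $F'\le ma/S^2$, it follows that
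\begin{equation}\label{small}
F'\theta^2\le ma\sigma^{-2}.
\end{equation}
Next, $1=\int_0^1F\theta\le m\theta(0)$, and concavity gives $\theta\ge(1-x)/m$. Hence $S_{xx}\ge(1-x)/2$. Integrating twice from $x=1$, we get
\begin{equation}\label{lowerS}
S\ge\sigma\ell+\frac{(1-x)^3}{12}.
\end{equation}

{\it Step 3.} We estimate $\cD$. In (\ref{identity}), the third term of the integrand is nonpositive because $\theta_xS_x\ge0$. Since $F'(a)=m/(4a)$, the boundary term at the outlet is
\[
\frac12(F')^2\theta^3S_x\Big|_{x=1}=-\frac12\cdot\frac{m^2}{16a^2}\cdot\frac\sigma{\gamma^3}=-\frac{m^2a}{32\sigma^2}.
\]
By (\ref{lowerS}),
\[
\int_0^1F'F^2\theta^3\le5m^2a\,I_\gamma,\qquad I_\gamma=\int_0^1\frac{\ell^3\,dx}{\big(\sigma\ell+(1-x)^3/12\big)^2}.
\]
The integrand of $I_\gamma$ is at most $\ell/\sigma^2$. By dominated convergence,
\[
\lim_{\gamma\to\infty}I_\gamma=\int_0^1\frac{y\,dy}{(\sigma+y^2/12)^2}<\frac6\sigma .
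\]

Three terms remain, and (\ref{small}) controls all of them. First,
\[
\frac12\int_0^1(F')^2F\theta^4\le\frac m2\,\frac{m^2a^2}{\sigma^4}.
\]
Second, since $\theta(0)\ge1/m$, the boundary term at the inlet satisfies
\[
\frac12S^0(F')^2\theta^3\Big|_{x=0}\le\frac{(1+\sigma)m}2\,\frac{m^2a^2}{\sigma^4}.
\]
Third, $h=FF'\theta^2$, and the second eigenvalue of $E$ is at least $\pi^2-m>4$. Therefore
\[
\langle E^{-1}Qh,Qh\rangle\le\frac{m^2}4\,\frac{m^2a^2}{\sigma^4}.
\]
As $m<5$, these three terms add up to at most $12m^2a^2\sigma^{-4}$. Finally $a\to0$ as $\gamma\to\infty$, so
\[
\limsup_{\gamma\to\infty}\frac{\cD}{m^2a}\le\frac{30}\sigma-\frac1{32\sigma^2}=30000-31250<0 .
\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm-stable} and \ref{thm-periodic}}

We begin with Theorem \ref{thm-periodic}, for which the work has been done in Section 3.

\begin{proof}[Proof of Theorem \ref{thm-periodic}]
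Fix a large $\gamma$. Lemma \ref{lm-negative} gives $m_2>m^*$ with $\cD<0$, and Lemma \ref{lm-positive} gives $m_1\in(m^*,m_2)$ with $\cD>0$. These choices do not depend on $d_0$. For small $d_0$, Theorem \ref{thm-limit} provides an algebraically simple eigenvalue $\lambda(m)$, analytic on $[m_1,m_2]$. It satisfies
\[
\Re\lambda(m_1)<0<\Re\lambda(m_2),\qquad \Im\lambda(m)\ge\frac{3\,\omega(m)}{4\sqrt\tau}.
\]
This proves (i). If $\Re\lambda(m)=0$ and $k\ge2$, then $k\lambda(m)=i\beta$ with $\beta\ge\frac32\omega(m)/\sqrt\tau$. By Theorem \ref{thm-limit}, this is not an eigenvalue. Lemma \ref{lm-hopf} now gives (ii).
\end{proof}

We turn to the case $d_0>d_1$, that is, $0<\tau<1$. Define
\[
W(\eta,\phi)=\|\phi-\tau\eta\|^2+\tau(1-\tau)\|\eta\|^2 .
\]
For $\eta=w-\theta$ and $\phi=v-\theta$, this is $\tau^2$ times the functional displayed in the introduction.

\begin{lem}\label{lm-lyapunov}
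Let $0<\tau<1$, and let $(\eta,\phi)$ be a classical, possibly complex valued, solution of
\begin{equation}\label{difference}
\tau\eta_t+A\eta=\phi_t+A\phi=p\phi-g(x,t)\eta,
\end{equation}
where $g\ge0$. Then
\[
\frac d{dt}W(\eta,\phi)\le-\frac32\,\fa(\phi-\eta).
\]
\end{lem}

\begin{proof}
Put $Y=\phi-\eta$. Then $(\phi-\tau\eta)_t=-AY$ and $\phi-\tau\eta=Y+(1-\tau)\eta$. Hence
\[
\frac12\frac d{dt}\|\phi-\tau\eta\|^2=-\fa(Y)-(1-\tau)\Re\fa(Y,\eta).
\]
Since $g\ge0$,
\[
\frac\tau2\frac d{dt}\|\eta\|^2\le-\fa(\eta)+\Re\int_\Omega p\phi\bar\eta .
\]
Multiply this inequality by $1-\tau$ and add it to the previous identity. As $\fa(Y,\eta)+\fa(\eta)=\fa(\phi,\eta)$, we obtain
\[
\frac12\frac{dW}{dt}\le-\fa(Y)-(1-\tau)\Re\fe(\phi,\eta).
\]
Polarization and (\ref{forms}) give
\[
4\Re\fe(\phi,\eta)=\fe(\phi+\eta)-\fe(Y)\ge-\fa(Y).
\]
Thus $\frac12\frac{dW}{dt}\le-\frac34\fa(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
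We work with (\ref{scaled}) and proceed in four steps.

{\it Step 1.} By the maximum principle, $u\ge0$ and $0\le S\le Cz$, where $C\ge1$ is chosen so that $S_0\le Cz$. Hence $0\le F(S)\le M$ for some constant $M$. The solution is therefore global, and it is classical for $t>0$.

Let $\eta=w-\theta$ and $\phi=v-\theta$. Since $S=z-\theta-\eta$, we have
\[
F(S)v-p\theta=p\phi+\big(F(S)-F(z-\theta)\big)v=p\phi-g\eta,
\]
where
\[
g=v\int_0^1F'(z-\theta-s\eta)\,ds\ge0 .
\]
Thus $(\eta,\phi)$ solves (\ref{difference}), and Lemma \ref{lm-lyapunov} applies to every nonnegative solution.

{\it Step 2.} Since $W$ is nonincreasing, $\|v(t)\|$ is bounded. By comparison, $0\le v(t+1)\le e^Me^{-A}v(t)$, and $e^{-A}$ maps $L^2(\Omega)$ boundedly into $L^\infty(\Omega)$. So $v$ is uniformly bounded. Parabolic estimates then show that the orbit is precompact in $\mathbb X\times\mathbb X$.

The $\omega$-limit set is nonempty, connected and invariant, and $W$ is constant on it \cite[Section 4.3]{Henry}. By Lemma \ref{lm-lyapunov}, every solution in this set satisfies $w=v$. Subtracting the equations in (\ref{scaled}) then gives $(1-\tau)v_t=0$. So the $\omega$-limit set consists of steady states. By Lemma \ref{lm-single} there are at most two of these, and hence the solution converges to one of them. If $\Lambda\le0$, the washout state is the only one, which proves (i).

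{\it Step 3.} Let $\Lambda>0$, and suppose that $(w,v)\to(0,0)$. Let $\xi>0$ be the eigenfunction associated with $\Lambda$. For large $t$,
\[
\frac d{dt}\int_\Omega v\xi=\int_\Omega\Big(F(S)-F(z)+\frac\Lambda{d_1}\Big)v\xi\ge\frac\Lambda{2d_1}\int_\Omega v\xi .
\]
The last integral is positive because $u_0\not\equiv0$. This contradicts $v\to0$. Therefore $(w,v)\to(\theta,\theta)$.

{\it Step 4.} Let $(\eta,\phi)$ solve (\ref{eigen}) with $\Re\lambda\ge0$. Then $e^{\lambda t}(\eta,\phi)$ solves (\ref{difference}) with $g=q$. Lemma \ref{lm-lyapunov} gives
\[
0\le2\Re\lambda\;W(\eta,\phi)\le-\frac32\fa(\phi-\eta).
\]
Thus $\eta=\phi$, and so $(\lambda+E+q)\phi=0$. Since $E+q$ is positive definite, $\phi=0$. Hence every eigenvalue has negative real part. By the principle of linearized stability \cite[Section 5.1]{Henry}, the convergence in Step 3 is exponential. This proves (ii).
\end{proof}

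\end{document}
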